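\documentclass{elsart}

\usepackage{amsmath,amssymb}

\newcommand{\bi}{\begin{itemize}}
\newcommand{\ei}{\end{itemize}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\begin{frontmatter}

\title{Cone types and fellow travelers for\\ solvable and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the falsification by fellow traveler property, the standard
criterion for a group to have finitely many cone types and a regular
language of geodesics. We show that a linear group which has this property
for some finite generating set is virtually abelian or contains a free group
of rank two. In particular, polycyclic groups with the property are
virtually abelian. We show that the same conclusion holds for every
extension of a nilpotent group by a group of subexponential growth. These
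results follow from a criterion for arbitrary amenable groups, stated in
terms of submonoids on which word length is additive.
\end{abstract}

\end{frontmatter}


\section{Introduction}\label{sec:intro}

Cleary, Elder and Taback \cite{CET} show that the lamplighter groups, and
many other wreath products, have infinitely many cone types with respect to
certain natural generating sets. The number of cone types depends on the
generating set, so one would like to know which solvable groups have
finitely many for {\em some} choice of generators. The usual way to prove
that there are finitely many cone types goes back to Cannon \cite{Cannon}.
It is to verify the {\em falsification by fellow traveler property} (FFTP)
of Neumann and Shapiro \cite{NS}. In this article we determine, for a large
class of amenable groups, exactly when some generating set has this
property.

We prove the following results for a group $G$ which has the FFTP with
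respect to some finite generating set.

\bi
\item If $G$ is linear over a field, then $G$ is virtually abelian or
contains a free group of rank two.
\item If $G$ is polycyclic, abelian-by-polycyclic, nilpotent-by-nilpotent,
or elementary amenable of type $FP_\infty$, then $G$ is virtually abelian.
\ei

Both follow from our main result, Theorem \ref{thm:main}: {\em if $G$ has
the FFTP and has a nilpotent normal subgroup whose quotient has
subexponential growth, then $G$ is virtually abelian.} The conclusion is
sharp, since every finitely generated virtually abelian group has a
generating set with the FFTP \cite[Proposition 4.4]{NS}.

The FFTP holds, for suitable generators, in hyperbolic groups, Coxeter
groups, Garside groups and many others; see \cite{AL} for references. Groups
with the FFTP are of type $F_3$ and have at most quadratic Dehn function
\cite{Elder02}. This excludes the lamplighter groups and the solvable
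Baumslag--Solitar groups of exponential growth. It does not settle the
polycyclic case, because polycyclic groups are of type $F_\infty$ and many
of them, of polynomial and of exponential growth, have quadratic Dehn
function \cite{Allcock,CT,Drutu}. Particular solvable groups were shown to
have infinitely many cone types by Warshall \cite{Warshall} and by Stein and
Taback \cite{ST}. Harkins \cite{Harkins} showed that polycyclic automatic
groups are virtually abelian, but the FFTP is not known to imply
automaticity.

The proof never describes the geodesics of $G$. An invariant mean produces a
submonoid on which word length is the restriction of a homomorphism. We call
such a submonoid a {\em flat cone}. A mean on the boundary of a flat cone
produces another flat cone, and the finiteness of the set of cone types
forces this process to stop. We then work back up, finding virtually central
elements at each stage. The strategy is modeled on the way amenability gives
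flats and Euclidean factors in nonpositive curvature, as in Adams and
Ballmann \cite{AB} and Caprace and Monod \cite{CM}. The boundary of a flat
cone is modeled on the positive braids which are not divisible by Garside's
element \cite{Garside}.

We do not settle the question for all amenable groups, or for all solvable
groups. Theorem \ref{thm:criterion} reduces it to a condition on flat cones,
which we verify in Section \ref{sec:solvable} for the groups above. We also
do not know whether the FFTP can be weakened here to the finiteness of the
set of cone types. For a given generating set these two conditions are
different \cite{Elder05}.


\section{Cone types, languages and fellow travelers}\label{sec:defn}

Let $G$ be a group with a finite generating set closed under inversion. We
write $|g|$ for word length, $d$ for the word metric and $B(n)$ for the ball
of radius $n$ about $1$. If $\pi$ is an edge path in the Cayley graph, then
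$\pi(i)$ is its $i$-th vertex, or its endpoint when $i$ exceeds its length.

A product $g_1\cdot g_2\cdots g_k$ is {\em reduced} if
$|g_1g_2\cdots g_k|=|g_1|+\cdots+|g_k|$. If $g\cdot h$ is reduced, then $g$
is a {\em prefix} and $h$ is a {\em suffix} of $gh$.

\begin{defn}[Cone type]
The {\em cone type} and the {\em left cone type} of $g\in G$ are
$$C(g)=\{h : g\cdot h \text{ is reduced}\},\qquad
\Lambda(g)=\{h : h\cdot g\text{ is reduced}\}.$$
\end{defn}

If $g\cdot h$ is reduced, then
\begin{equation}\label{eq:cones}
C(gh)\subseteq C(h),\qquad
\Lambda(gh)=\{a\in\Lambda(g) : ag\in\Lambda(h)\}.
\end{equation}

\begin{defn}[FFTP]
The group $G$ has the {\em FFTP} with respect to the generating set if there
is a constant $k$ such that every non-geodesic path asynchronously
$k$-fellow travels a shorter path with the same endpoints.
\end{defn}

{\em From here to the end of Section \ref{sec:amenable} we fix a group $G$
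and a generating set for which it has the FFTP.} The language of all
geodesics is then regular \cite[Proposition 4.1]{NS}. Hence there are
finitely many cone types, and finitely many left cone types. See
\cite{Epstein} for background on regular languages.

The next lemma is a synchronous form of \cite[Lemma 4.5]{NS}. It is closely
related to the stability of intervals studied by Lang \cite{Lang}.

\begin{lem}\label{lem:shadow}
There is a constant $K$ with the following property. If $\pi$ is a path from
$x$ to $y$ of length at most $d(x,y)+r$, then there is a geodesic $\gamma$
from $x$ to $y$ with $d(\pi(i),\gamma(i))\le Kr$ for all $i$.
\end{lem}

\textit{Proof}:
Enlarge $k$ so that each vertex of a non-geodesic path is within $k$ of a
vertex of the shorter path. After at most $r$ shortenings we reach a
geodesic $\gamma$, and each vertex $\pi(i)$ of $\pi$ is within $kr$ of a
vertex $\gamma(j)$ of $\gamma$. Since $i-r\le d(x,\pi(i))\le i$, we have
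$|i-j|\le (k+1)r$. So we may take $K=2k+1$.
\hfill$\Box$

\begin{defn}[Recognizable]
A subset $X\subseteq G$ is {\em recognizable} if the set of all geodesic
words representing elements of $X$ is a regular language.
\end{defn}

The recognizable sets form a Boolean algebra.

\begin{lem}\label{lem:suffix}
For each $t\in G$, the set of elements which have $t$ as a suffix is
recognizable.
\end{lem}

\textit{Proof}:
Let $w$ be a geodesic word for $g$. If $t$ is a suffix of $g$, apply Lemma
\ref{lem:shadow} to $w$ followed by a geodesic word for $t^{-1}$. We obtain
a word $v$ of length $|g|-|t|$ which represents $gt^{-1}$ and satisfies
$d(w(i),v(i))\le (2K+1)|t|$ for all $i$. Conversely, the existence of such a
word $v$ shows that $t$ is a suffix of $g$. A nondeterministic automaton
reading $w$ can guess $v$, keeping track of $w(i)^{-1}v(i)$ and of the
number of letters read since $v$ ended.
\hfill$\Box$

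A subset of a group is {\em rational} if it is the image of a regular
language under a monoid homomorphism. We need the following standard fact.

\begin{lem}\label{lem:rational}
Let $X$ be a recognizable set contained in a subgroup $H$, and let $A$ have
finite index in $H$. Then $X\cap A$ is a rational subset of $A$. In
particular, $\langle X\rangle$ is finitely generated.
\end{lem}

\textit{Proof}:
Take an automaton for the geodesic words representing elements of $X$. Any
initial segment of an accepted word can be completed to an accepted word by
adding boundedly many letters. So it represents an element of one of
finitely many cosets $Av_1,\dots,Av_k$, where $v_1=1$. Record the coset in
the state, and accept only in the coset $A$. Relabel each transition which
reads $s$ and goes from $Av_i$ to $Av_j$ by $v_isv_j^{-1}\in A$. The
products of the labels along accepting paths are exactly the elements of
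$X\cap A$. For the last statement take $A=H=\langle X\rangle$.
\hfill$\Box$


\section{Flat cones}\label{sec:flat}

\begin{defn}[Flat cone]\label{defn:flat}
A {\em flat cone} is a recognizable submonoid $P\neq\{1\}$ of $G$ such that
\bi
\item[(i)] $p\cdot q$ is reduced for all $p,q\in P$;
\item[(ii)] $pP\cap qP\neq\emptyset$ for all $p,q\in P$;
\item[(iii)] if $g\cdot q$ is reduced and $q,gq\in P$, then $g\in P$.
\ei
\end{defn}

For example, in $\Z^2$ with its standard generators, a closed quadrant and a
coordinate half-axis are flat cones.

Let $P$ be a flat cone. By (ii), $H_P=PP^{-1}$ is a subgroup of $G$, the
group of right fractions of $P$. It is finitely generated by Lemma
\ref{lem:rational}. By (i), word length on $P$ extends to a homomorphism
$$\varphi_P:H_P\to\Z,\qquad \varphi_P(pq^{-1})=|p|-|q|.$$
We drop the subscripts when there is no ambiguity. The {\em defect} of
$h\in H$ is
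$$\delta(h)=|h|-\varphi(h).$$
If $hq=p$ with $p,q\in P$, then $|p|\le|h|+|q|$, and by (i) and (iii)
equality holds exactly when $h\in P$. Therefore
$$0\le\delta(h)\le 2|h|,\qquad P=\{h\in H:\delta(h)=0\}.$$
Also $\delta(hh')\le\delta(h)+\delta(h')$, with equality exactly when
$h\cdot h'$ is reduced. We put $\Lambda_P=\bigcap_{p\in P}\Lambda(p)$.

The finiteness of the set of cone types gives a single element of $P$ which
removes defects at a uniform rate.

\begin{lem}\label{lem:deep}
There is an element $t\neq 1$ of $P$ such that, for all $p\in P$ and
$h\in H$,
\bi
\item[(a)] $\Lambda(pt)=\Lambda_P$;
\item[(b)] if $\delta(h)>0$, then $\delta(ht)<\delta(h)$;
\item[(c)] if $\delta(th)=\delta(h)$, then $\delta(pth)=\delta(h)$.
\ei
In particular, $ht^n\in P$ whenever $n\ge\delta(h)$.
\end{lem}

\textit{Proof}:
Among the elements of $P$, choose $t_1$ with $\Lambda(t_1)$ minimal under
inclusion, and $t_2$ with $C(t_2)$ minimal. Let $t=t_1p_0t_2$, where
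$1\ne p_0\in P$. By (\ref{eq:cones}), $\Lambda(tm)=\Lambda(t)$ and
$C(mt)=C(t)$ for all $m\in P$.

For (a), let $a\in\Lambda(pt)$. By (\ref{eq:cones}), $a\in\Lambda(ptm)$ for
every $m\in P$. Given $q\in P$, we can choose $m$ with $ptm\in qP$, and so
$a\in\Lambda(q)$. The reverse inclusion is clear.

For (b), suppose that $\delta(ht)=\delta(h)$. Then
$h\in\Lambda(t)=\Lambda_P$. Choose $q\in P$ with $hq\in P$. Since
$h\cdot q$ is reduced, $\delta(h)=\delta(hq)=0$.

For (c), the hypothesis says that $h\in C(t)$, and $C(t)=C(pt)$.
\hfill$\Box$

We call such an element $t$ a {\em deep} element of $P$.

\subsection{The boundary of a flat cone}

\begin{defn}[Section]
A {\em section} is a triple $(H,T,D)$ in which
\bi
\item $H$ is a finitely generated subgroup of $G$;
\item $T$ is a cyclic subgroup of infinite index in $H$, possibly trivial;
\item $D\subseteq H$ is recognizable and contains exactly one element of
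each coset $hT$;
\item for each $u\in H$ there is a constant $c_u$ such that
$d(r,ur')\le c_u$ whenever $r,r'\in D$ and $rT=ur'T$.
\ei
\end{defn}

If $G$ is infinite, then $(G,\{1\},G)$ is a section. The other sections we
use are boundaries of flat cones.

\begin{lem}\label{lem:boundary}
Let $P$ be a flat cone with deep element $t$, and suppose that
$\ker\varphi$ is infinite. Then $(H_P,\langle t\rangle,P\setminus Pt)$ is a
section.
\end{lem}

\textit{Proof}:
Since $\varphi(t)>0$, the subgroup $\langle t\rangle$ meets $\ker\varphi$
trivially, so it has infinite index. By (iii), an element of $P$ lies in
$Pt$ exactly when it has $t$ as a suffix. So $D=P\setminus Pt$ is
recognizable by Lemma \ref{lem:suffix}.

For $h\in H$, the set $\{j: ht^j\in P\}$ is nonempty by Lemma
\ref{lem:deep}. It is closed upward, and it is bounded below because
$\varphi\ge0$ on $P$. Its least element gives the unique point of $D$ in
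$h\langle t\rangle$.

Finally, let $r=ur't^j$ with $r,r'\in D$. Since $\delta(ur')\le2|u|$, we
have $j\le 2|u|$. By symmetry $-j\le2|u|$. So we may take $c_u=2|u||t|$.
\hfill$\Box$

\subsection{Rank}

Our induction will be on the following quantity.

\begin{defn}[Rank]
A {\em flag} for $P$ is a sequence $y_1,\dots,y_k$ in $G$ such that, for
every $p\in P$, the products $p\cdot y_i$ are reduced and the sets
$\Lambda(py_1),\dots,\Lambda(py_k)$ are pairwise distinct. The {\em rank} of
$P$ is the greatest length of a flag.
\end{defn}

The single element $1$ is a flag. So the rank is at least $1$, and it is at
most the number of left cone types of $G$.


\section{Invariant means and flat cones}\label{sec:means}

Throughout this section we fix a section $(H,T,D)$ and an {\em invariant
mean} $\mu$, that is, an $H$-invariant finitely additive probability measure
defined on all subsets of $H/T$. We construct from them a flat cone $Q$, and
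show that $H$ is virtually abelian if $H_Q$ is.

Translating $\mu$ gives a measure of mass $1$ on each set
$gH/T\subseteq G/T$. Together these define a $G$-invariant finitely additive
measure, still called $\mu$, on those subsets of $G/T$ which meet finitely
many of the sets $gH/T$. For $Y\subseteq G$ we write $\mu(Y)$ for the
measure of the image of $Y$ in $G/T$. Finite sets are null, since $T$ has
infinite index in $H$.

\subsection{Construction of the cone}

For $x\in G$ let
$$\tau(x)=\{a\in G : a\cdot x\text{ is reduced and }ax\in D\}.$$
Let $L$ be the regular language of geodesic words for elements of $D$, and
let $w$ be a geodesic word for $x$. Then $\tau(x)$ is the set of elements
represented by the words $v$ with $vw\in L$. Hence $\tau$ takes finitely
many values. A {\em class} is the set of all elements on which $\tau$ takes
a given nonempty value. So the suffixes of elements of $D$ are partitioned
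into finitely many classes, and $D$ is a union of classes.

For classes $X$ and $Y$, write $Y\arr{z}X$ if $z\cdot y$ is reduced and
$zy\in X$ for some $y\in Y$. The same then holds for every $y'\in Y$.
Indeed,
$$\tau(zy)=\{a : a\cdot z\text{ is reduced and }az\in\tau(y)\}.$$
This set is nonempty and $\tau(y)=\tau(y')$, so $z\cdot y'$ is reduced. The
same formula then gives $\tau(zy')=\tau(zy)$. Write $Y\le X$ if $Y\arr{z}X$
for some $z$. This is a preorder.

Since $\mu(D)=1$, some class has positive measure. Fix a class $X$ which is
minimal among the classes of positive measure. This means that for each
class $Y\le X$ of positive measure we can fix an element $e_Y$ with
$X\arr{e_Y}Y$. Fix also an element $g$ of the common value of $\tau$ on $X$.
Then $g\cdot x$ is reduced and $gx\in D$ for all $x\in X$. We define
$$Q=\{p\in G: X\arr{p}X\},\qquad J=g^{-1}Hg .$$
The set $Q$ is a submonoid. It lies in $J$ because $X\subseteq g^{-1}H$.

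The set $X$ injects into $G/T$. For $p\in Q$ we have $pX\subseteq X$ and
$\mu(pX)=\mu(X)$. As in the proof of Poincar\'e's recurrence theorem, it
follows that
\begin{equation}\label{eq:recur}
\mu(X\setminus pX)=0\qquad\text{for all }p\in Q.
\end{equation}

Call $x\in X$ {\em $\ell$-good} if $|x|\ge\ell$ and, for every prefix $z$ of
$x$ with $|z|\le\ell$, the class of $z^{-1}x$ has positive measure. The
elements of $X$ which are not $\ell$-good lie in the union of a finite set
and finitely many translates of null classes. So they form a null set.

Suppose that $x$ is $\ell$-good, that $z$ is a prefix of $x$ with
$|z|\le\ell$, and that $Y$ is the class of $z^{-1}x$. Then
$X\arr{e_Y}Y\arr{z}X$, so
\begin{equation}\label{eq:return}
z\cdot e_Y\text{ is reduced and }ze_Y\in Q.
\end{equation}

\begin{lem}\label{lem:ore}
The monoid $Q$ is a flat cone.
\end{lem}

\textit{Proof}:
It is nontrivial by (\ref{eq:return}). A word $s_1\cdots s_n$ in the
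generators is a geodesic word for an element of $Q$ exactly when there is a
chain of classes $X\arr{s_n}\cdots\arr{s_1}X$. So $Q$ is recognizable.

Condition (i) of Definition \ref{defn:flat} is clear. For (iii), let
$a\cdot q$ be reduced with $q,aq\in Q$, and let $x\in X$. Then
$a\cdot q\cdot x$ is reduced and $qx,aqx\in X$, so $a\in Q$.

It remains to prove (ii). Let $p,q\in Q$, and put
$$n=|B(2K|q|)|,\qquad \ell=n|p|+2|q|.$$
By (\ref{eq:recur}) there is an $\ell$-good element $x$ which lies in
$p^iqX$ for all $0\le i\le n$. Let $\gamma$ be a geodesic from $1$ to $x$
which passes through $p,p^2,\dots,p^n$.

For each $i$, consider the path which goes from $p^iq$ back to $p^i$ along a
geodesic and then follows $\gamma$ to $x$. As $p^iq$ is a prefix of $x$,
this path has length $d(p^iq,x)+2|q|$. It reaches $p^n$ at time
$\ell-|p^iq|$. By Lemma \ref{lem:shadow}, some geodesic from $p^iq$ to $x$
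has a vertex $z_i$ with $|z_i|=\ell$ and $d(z_i,p^n)\le 2K|q|$.

By the choice of $n$, there are $i<j$ with $z_i=z_j$. Call this element $z$.
It is a prefix of $x$, and it has both $p^iq$ and $p^jq$ as prefixes. So
there are reduced products
$$z=p^iq\cdot a=p^{i+1}\cdot b.$$
Let $Y$ be the class of $z^{-1}x$. We have $az^{-1}x=(p^iq)^{-1}x\in X$ and
$bz^{-1}x=p^{-i-1}x\in p^{j-i-1}qX\subseteq X$. Thus $Y\arr{a}X$ and
$Y\arr{b}X$, so $ae_Y$ and $be_Y$ lie in $Q$. Now $q(ae_Y)=p(be_Y)$ lies in
$pQ\cap qQ$.
\hfill$\Box$

\subsection{Central elements}

Let $\Sigma$ be the subgroup of $J$ consisting of the elements $u$ for which
$uQ$ is at finite Hausdorff distance from $Q$.

\begin{lem}\label{lem:comm}
The subgroup $\Sigma$ has finite index in $J$.
\end{lem}

\textit{Proof}:
Let $u\in J$, and suppose that the images of $X$ and $uX$ in $G/T$ meet in a
set of positive measure. We claim that $u\in\Sigma$.

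Let $p\in Q$ and $\ell=|u|+|p|$. By (\ref{eq:recur}) there are an
$\ell$-good $x\in X$ and an element $x'\in pX$ with $xT=ux'T$. Since $gx$
and $gx'$ lie in $D$, we have $d(x,ux')\le c$, where $c=c_{gug^{-1}}$.
Consider a path made of geodesics from $1$ to $u$, then to $up$, then to
$ux'$, and then to $x$. Its length is at most
$|u|+|x'|+c\le|x|+2|u|+2c$. By Lemma \ref{lem:shadow}, $up$ is within
$2K(|u|+c)$ of a prefix of $x$ of length at most $\ell$. By
(\ref{eq:return}), the distance from $up$ to $Q$ is bounded independently of
$p$. The same argument applies to $u^{-1}$, and this proves the claim.

If $u_1,\dots,u_k\in J$ lie in distinct left cosets of $\Sigma$, the claim
shows that the images of the sets $u_iX$ meet pairwise in null sets. They
all lie in $g^{-1}H/T$, which has mass $1$. So $k\le1/\mu(X)$.
\hfill$\Box$

Write $\psi=\varphi_Q$.

\begin{lem}\label{lem:center}
Suppose that $H_Q$ is virtually abelian. Then there are a subgroup
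$\Sigma_0$ of finite index in $J$, a subgroup $A_0$ of finite index in $H_Q$
which lies in the center of $\Sigma_0$, a submonoid $A^+$ of $A_0$ and a
constant $c_1$ such that
\bi
\item[(a)] $|f^{-1}af|\le\psi(a)+c_1$ for all $a\in A^+$ and
$f\in g^{-1}H$;
\item[(b)] if $b\in A_0$ and the positive powers of $b$ stay within a
bounded distance of $Q$, then $b\in A^+$.
\ei
\end{lem}

\textit{Proof}:
Let $A$ be a free abelian normal subgroup of finite index $k$ in $H_Q$. We
regard $A$ as a lattice in $V=A\otimes\R$, and extend $\psi|_A$ linearly to
$V$. Let $M=A\cap Q$.

The monoid $M$ generates $A$: if $b=pq^{-1}\in A$ with $p,q\in Q$, then
$q^k$ and $bq^k$ lie in $M$. The monoid $Q$ maps onto the finite group
$H_Q/A$. So each element of $Q$ can be multiplied into $M$ on the right by
one of finitely many elements of $Q$. Hence $Q$ lies within a bounded
distance of $M$.

By Lemma \ref{lem:rational} and Parikh's theorem \cite{Parikh}, $M$ is a
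finite union of sets $a_i+\N\Omega_i$, where $a_i\in A$ and $\Omega_i$ is a
finite subset of $A$. Let $\Omega$ consist of all the $a_i$ and all the
elements of the $\Omega_i$, and let $\Gamma\subseteq V$ be the polyhedral
cone spanned by $\Omega$. Since $M$ is a monoid,
$$\textstyle\sum_i a_i+\N\Omega\ \subseteq\ M\ \subseteq\ \Gamma .$$
Thus $M$ and $\Gamma$ are at finite Hausdorff distance in $V$. As
$|m|=\psi(m)$ on $M$, there is a constant $c_0$ with
\begin{equation}\label{eq:length}
|a|\le\psi(a)+c_0\qquad\text{for all }a\in A\cap\Gamma.
\end{equation}

Every nonzero $\omega\in\Omega$ has $\psi(\omega)>0$. This is clear for the
$a_i$. For $\omega\in\Omega_i$ it holds because $\psi(a_i+n\omega)$ is the
word length of $a_i+n\omega$, which tends to infinity. Hence
$\Gamma\cap\{\psi=1\}$ is a compact polytope whose vertices span $V$.

Let $u\in\Sigma$ and $a\in M$. For $n\ge0$ we can write $ua^n=m_nv_n$, with
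$m_n\in M$ and with $v_n$ in a finite set. Restrict to an infinite set of
$n$, with least element $n_0$, on which $v_n$ is constant. Then
$$ua^{n-n_0}u^{-1}=m_nm_{n_0}^{-1}\in A.$$
Since $M$ generates $A$, conjugation by $u$ takes a finite index subgroup of
$A$ into $A$. So it induces a linear map $\rho(u)$ of $V$, and
$\rho:\Sigma\to GL(V)$ is a homomorphism. Moreover
$\rho(u)a=\lim m_n/n\in\Gamma$. Since $\psi(m_n)=|m_n|=n\psi(a)+O(1)$, we
also have $\psi(\rho(u)a)=\psi(a)$. Therefore $\rho(\Sigma)$ preserves both
$\Gamma$ and $\psi$. It permutes the vertices of the polytope, so it is
finite.

Let $\Sigma_0=\ker\rho$. By Lemma \ref{lem:comm} it has finite index in $J$,
so it is finitely generated. Each of its generators centralizes a finite
index subgroup of $A$. Hence some finite index subgroup $A_0$ of $A$ lies in
the center of $\Sigma_0$. Let $A^+=A_0\cap\Gamma$.

The set $g^{-1}H=Jg^{-1}$ is a finite union of cosets $\Sigma_0f_i$, and for
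$a\in A_0$ and $f\in\Sigma_0f_i$ we have $f^{-1}af=f_i^{-1}af_i$. So (a)
follows from (\ref{eq:length}). If $b$ is as in (b), then its positive
multiples stay within a bounded distance of $M$ in $V$, so $b\in\Gamma$.
\hfill$\Box$

A central prefix of a geodesic can be moved to the far end at bounded cost.
This exposes the next part of the geodesic, which must then be almost
central too.

\begin{thm}\label{thm:lift}
If $H_Q$ is virtually abelian, then $H$ is virtually abelian.
\end{thm}

\textit{Proof}:
We use the notation of Lemma \ref{lem:center}. Let $\ell$ be the product of
the number of classes, the number $|B(Kc_1)|$ and the index $[H_Q:A_0]$. Let
$x\in X$ be $\ell$-good. Choose $a\in A^+$ with $\psi(a)$ as large as
possible subject to
$$|a^{-1}x|\le|x|-\psi(a).$$
This is possible, because $a=1$ qualifies and every candidate has
$\psi(a)\le|x|$. Put $f=a^{-1}x\in g^{-1}H$. We claim that $|f|<\ell$.

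Suppose not, and let $\beta$ be a geodesic from $1$ to $f$. We have
$x=f(f^{-1}af)$. By Lemma \ref{lem:center}(a), $\beta$ extends to a path
from $1$ to $x$ of length at most $|x|+c_1$. So there is a geodesic $\gamma$
from $1$ to $x$ with $d(\gamma(i),\beta(i))\le Kc_1$ for $0\le i\le\ell$.
For each such $i$, record
\bi
\item the class $Y_i$ of $\gamma(i)^{-1}x$,
\item the element $\gamma(i)^{-1}\beta(i)$ of $B(Kc_1)$, and
\item the coset $A_0\gamma(i)e_{Y_i}$, which lies in $H_Q$ by
(\ref{eq:return}).
\ei
Two indices $i<j$ have the same record. Put $Y=Y_i$,
$w=\gamma(i)^{-1}\gamma(j)$ and $b=\gamma(j)\gamma(i)^{-1}$. Then
$b\in A_0$ and $b\beta(i)=\beta(j)$.

For every $n\ge0$ we have $X\arr{e_Y}Y\arr{w^n}Y\arr{\gamma(i)}X$. So
$b^n\gamma(i)e_Y=\gamma(i)w^ne_Y$ lies in $Q$ and has length
$i+n(j-i)+|e_Y|$. Hence $\psi(b)=j-i$, and $b\in A^+$ by Lemma
\ref{lem:center}(b). On the other hand,
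$$|b^{-1}f|=|\beta(i)\beta(j)^{-1}f|\le|f|-(j-i).$$
Thus $ab$ contradicts the choice of $a$, and the claim is proved.

Up to a null set, $X$ is therefore covered by finitely many sets $A_0f$ with
$f\in g^{-1}H$. So some orbit $A_0fT$ of $A_0$ on $g^{-1}H/T$ has positive
measure. The group $\Sigma_0$ permutes the orbits of $A_0$ and preserves the
measure, and the total mass is $1$. So the stabilizer of this orbit has
finite index in $\Sigma_0$. The stabilizer is
$A_0(\Sigma_0\cap fTf^{-1})$, which is abelian because $A_0$ is central and
$T$ is cyclic. Hence $J$ is virtually abelian, and so is its conjugate $H$.
\hfill$\Box$


\section{Amenable groups}\label{sec:amenable}

We now apply Section \ref{sec:means} to the boundary of a flat cone $P$. We
need a mean for which the new cone has larger rank than $P$. The difficulty
is that two elements of $P$ need not have a common {\em left} multiple, so
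the set $P^{-1}P$ may be smaller than $H_P$. The following much weaker
condition is enough.

\begin{defn}[Ample]
A flat cone $P$ is {\em ample} if either $\ker\varphi$ is finite, or for
every finite set $F\subseteq H_P$ there is an infinite set $E\subseteq H_P$,
on which $\varphi$ is constant, such that $FE\subseteq P^{-1}P$.
\end{defn}

If $P^{-1}P=H_P$, then $P$ is ample, since we can take $E=\ker\varphi$ when
this kernel is infinite.

In the next two lemmas, $P$ is a flat cone for which $\ker\varphi$ is
infinite, $t$ is a deep element, $(H,T,D)$ is the section given by Lemma
\ref{lem:boundary}, and $\nu=2|t|$.

\begin{lem}\label{lem:mean}
If $P$ is ample and $H$ is amenable, then there is an invariant mean $\mu$
on $H/T$ with $\mu(D\cap t^\nu P)=0$.
\end{lem}

\textit{Proof}:
We first show that
\begin{equation}\label{eq:blocked}
r\in D\cap t^\nu P\quad\Longrightarrow\quad rt^{-1}\notin P^{-1}P.
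\end{equation}
Put $h=t^{-\nu}rt^{-1}$. Then $\delta(h)\le\delta(t^{-1})=\nu$, and
$\delta(t^\nu h)\ge1$ because $r\in D$. So
$\delta(h),\delta(th),\dots,\delta(t^\nu h)$ is a non-increasing sequence of
$\nu+1$ integers between $1$ and $\nu$. Hence
$\delta(t^{i+1}h)=\delta(t^ih)>0$ for some $i<\nu$. By Lemma
\ref{lem:deep}(c), $\delta(pt^{i+1}h)>0$ for all $p\in P$. In particular
$prt^{-1}\notin P$ for all $p\in P$, which proves (\ref{eq:blocked}).

Let $F\subseteq H$ be finite, and take $E$ as in the definition of
ampleness. Only finitely many elements of $P$ have a given value of
$\varphi$. So there is an element $y\in E$ with $uy\notin P$ for all
$u\in F$. For such $u$, the point of $D$ in $uyT$ is $r=uyt^j$ with $j\ge1$.
Then $rt^{-1}=uyt^{j-1}\in P^{-1}P$, so $r\notin t^\nu P$ by
(\ref{eq:blocked}).

Apply this to the terms $F_n$ of a left F{\o}lner sequence for $H$, to
obtain elements $y_n$. Push the uniform probability measure on $F_n$ forward
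under $u\mapsto uy_nT$. The limit of these measures along a nonprincipal
ultrafilter is the required mean.
\hfill$\Box$

\begin{lem}\label{lem:rank}
Let $\mu$ be an invariant mean on $H/T$ with $\mu(D\cap t^\nu P)=0$. Then
the flat cone $Q$ constructed from $\mu$ has larger rank than $P$.
\end{lem}

\textit{Proof}:
We use $X$ and $g$ from Section \ref{sec:means}, while $\varphi$ and
$\delta$ refer to $P$. Note that $g\cdot x\cdot t$ is reduced for every
$x\in X$. We first find an element $a$ with
\begin{equation}\label{eq:witness}
a\in\Lambda_Q,\qquad a\notin\Lambda(xt)\ \text{ for all }x\in X.
\end{equation}

The function $p\mapsto|t^{-\nu}gp|-|p|$ is bounded below on $Q$. Let
$p_0\in Q$ minimize it, and put $a=t^{-\nu}gp_0$. Minimality gives
$|aq|\ge|a|+|q|$ for all $q\in Q$, so $a\in\Lambda_Q$.

For $x\in X$, the product $g\cdot p_0\cdot x$ is reduced and lies in $D$. So
$ax\in H$, and
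$$\kappa=|a|+|x|-\varphi(ax)=|a|+\nu|t|-|g|-|p_0|$$
does not depend on $x$. We have $0\le\delta(ax)\le\kappa$. If $\kappa=0$,
then $gp_0X\subseteq D\cap t^\nu P$, which is impossible since $\mu(X)>0$.
So $\kappa>0$. If $a\in\Lambda(xt)$, then $a\cdot x\cdot t$ is reduced, and
so $\delta(axt)=\delta(ax)=\kappa>0$. This contradicts Lemma
\ref{lem:deep}(b), and (\ref{eq:witness}) is proved.

Now let $y_1,\dots,y_k$ be a flag for $P$. Fix $x\in X$ and a deep element
$t'$ of $Q$. We claim that
$$xty_1,\ \dots,\ xty_k,\ t'$$
is a flag for $Q$. Let $p\in Q$. Then $px\in X$ and $gpxt\in P$, so each
product $g\cdot p\cdot x\cdot t\cdot y_i$ is reduced. So is $p\cdot t'$.

The sets $\Lambda(gpxty_i)$ are pairwise distinct. By (\ref{eq:cones}), each
of them is determined by $g$ and $\Lambda(pxty_i)$. Hence the sets
$\Lambda(pxty_i)$ are pairwise distinct. They are all contained in
$\Lambda(pxt)$, which does not contain $a$. But $\Lambda(pt')=\Lambda_Q$, by
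Lemma \ref{lem:deep}(a), and this set does contain $a$. This proves the
claim.
\hfill$\Box$

\begin{thm}\label{thm:criterion}
Let $G$ be an amenable group with the FFTP with respect to a finite
generating set. If every flat cone in $G$ is ample, then $G$ is virtually
abelian.
\end{thm}

\textit{Proof}:
We first show that $H_P$ is virtually abelian for every flat cone $P$.
Suppose not. The ranks of flat cones are bounded, so there is a
counterexample $P$ of greatest rank. The kernel of $\varphi_P$ is infinite,
since otherwise $H_P$ would be virtually cyclic. Lemmas \ref{lem:boundary},
\ref{lem:mean} and \ref{lem:rank} give a section of $H_P$ and an invariant
mean whose flat cone $Q$ has larger rank than $P$. So $H_Q$ is virtually
abelian. By Theorem \ref{thm:lift} so is $H_P$, a contradiction.

We may assume that $G$ is infinite. Apply Theorem \ref{thm:lift} to the
section $(G,\{1\},G)$ and any invariant mean on $G$.
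\hfill$\Box$


\section{Solvable and linear groups}\label{sec:solvable}

It remains to find algebraic conditions which make flat cones ample.

\begin{lem}\label{lem:ample}
Let $P$ be a flat cone in a group with the FFTP. Suppose that $H=H_P$ has a
nilpotent normal subgroup $N$ such that $H/N$ contains no free subsemigroup
of rank two. Then $P$ is ample.
\end{lem}

\textit{Proof}:
Let $t$ be a deep element of $P$, and put $W=P^{-1}P$.

In a cancellative monoid, two elements with no common left multiple generate
a free subsemigroup. So any two elements of the image of $P$ in $H/N$ have a
common left multiple in that image. It follows that $H=WN$. It also follows
that for each finite set $F\subseteq H$ there is an element $q\in P$ with
\begin{equation}\label{eq:common}
q\in NPu\qquad\text{for all }u\in F.
\end{equation}
Indeed, as $u\in WN$, the set $NPu$ meets $P$. We choose an element of each
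of these intersections, and let $q$ be a common left multiple of them modulo
$N$.

Let
$$Z=\{z\in H : Whzh^{-1}=W\text{ for all }h\in H\}.$$
This is a normal subgroup of $H$, and $WZ=W$. If $N\subseteq Z$, then $W=H$
and $P$ is ample. Otherwise $NZ/Z$ is a nontrivial nilpotent group. Choose
$a\in N\setminus Z$ whose image is central in $NZ/Z$.

We claim that $aZ$ has infinitely many conjugates in $H/Z$. If not, there is
a constant $c$ such that every conjugate of $a^{\pm1}$ is congruent modulo
$Z$ to an element of length at most $c$. Let $z$ be such a conjugate, and
let $m,p\in P$. Then $t^{2c}pz\equiv z't^{2c}p$ modulo $Z$, for some
$z'\in H$ with $|z'|\le c$. By Lemma \ref{lem:deep}, $z't^{2c}\in P$. Hence
$$m^{-1}pz\in(t^{2c}m)^{-1}(z't^{2c}p)Z\subseteq W.$$
So $Wz\subseteq W$ for every conjugate $z$ of $a^{\pm1}$. This means that
$a\in Z$, a contradiction, and the claim is proved.

The set $\{p^{-1}apZ:p\in P\}$ is therefore infinite. For if it were finite,
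it would be permuted under conjugation by $P$, and hence by $H$.

Now let $F\subseteq H$ be finite and nonempty. Take $q$ as in
(\ref{eq:common}), and put
$$n=2|a|+2\max_{u\in F}|u|,\qquad E=\{(pq)^{-1}a(pq)\,t^n:p\in P\}.$$
The set $E$ is infinite, and $\varphi$ is constant on it. Let $u\in F$ and
$y=(pq)^{-1}a(pq)t^n\in E$. By (\ref{eq:common}), $pq\in Nmu$ for some
$m\in P$. Since $a$ commutes with $N$ modulo $Z$,
$$muy\equiv amut^n\pmod Z.$$
But $\delta(amu)\le\delta(a)+\delta(u)\le n$, so $amut^n\in P$ by Lemma
\ref{lem:deep}. Thus $uy\in m^{-1}PZ\subseteq W$, as required.
\hfill$\Box$

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group with a nilpotent normal subgroup $N$
such that $G/N$ has subexponential growth. Then $G$ has the FFTP with
respect to some finite generating set if and only if $G$ is virtually
abelian.
\end{thm}

\textit{Proof}:
Virtually abelian groups have such generating sets by
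\cite[Proposition 4.4]{NS}. Conversely, suppose that $G$ has the FFTP. The
group $G$ is amenable, and $G/N$ contains no free subsemigroup of rank two.
For each flat cone $P$, Lemma \ref{lem:ample} applies to the subgroup
$H_P\cap N$ of $H_P$. So every flat cone is ample, and Theorem
\ref{thm:criterion} applies.
\hfill$\Box$

Note that $N$ need not be finitely generated.

\begin{cor}\label{cor:linear}
Let $G$ be a linear group over a field which has the FFTP with respect to
some finite generating set. Then $G$ is virtually abelian or contains a free
group of rank two.
\end{cor}

\textit{Proof}:
A finitely generated linear group with no free subgroup of rank two is
virtually solvable, by Tits \cite{Tits}. By Mal'cev \cite{Malcev}, it then
has a normal subgroup of finite index whose commutator subgroup $N$ is
nilpotent. The quotient $G/N$ is virtually abelian, so Theorem
\ref{thm:main} applies.
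\hfill$\Box$

\begin{cor}\label{cor:classes}
Let $G$ be nilpotent-by-nilpotent, polycyclic, abelian-by-polycyclic, or
elementary amenable of type $FP_\infty$. If $G$ has the FFTP with respect to
some finite generating set, then $G$ is virtually abelian.
\end{cor}

\textit{Proof}:
Theorem \ref{thm:main} covers every virtually nilpotent-by-nilpotent group:
take for $N$ a suitable term of the lower central series of a normal
subgroup of finite index. Polycyclic groups are virtually
nilpotent-by-abelian \cite{Malcev}, and so are elementary amenable groups of
type $FP_\infty$ \cite{Kropholler,KMN}. A group with the FFTP is finitely
presented \cite{Elder02}, and finitely presented abelian-by-polycyclic
groups are virtually nilpotent-by-nilpotent \cite{BRW}.
\hfill$\Box$

The nilpotent normal subgroup was used only in Lemma \ref{lem:ample}. We
know of no group with the FFTP which contains a flat cone that is not ample.
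If there is none, then Theorem \ref{thm:criterion} shows that every amenable
group with the FFTP is virtually abelian.


\begin{thebibliography}{99}

\bibitem{AB} S. Adams and W. Ballmann, Amenable isometry groups of Hadamard
spaces, {\em Math. Ann.} 312 (1998).

\bibitem{Allcock} D. Allcock, An isoperimetric inequality for the Heisenberg
groups, {\em Geom. Funct. Anal.} 8 (1998).

\bibitem{AL} L. Asencio-Mart\'{\i}n and P. L\'opez-Larios, Groups with
finitely many shortlex cones, arXiv:2607.14036.

\bibitem{BRW} C. J. B. Brookes, J. E. Roseblade and J. S. Wilson, Exterior
powers of modules for group rings of polycyclic groups, {\em J. London Math.
Soc.} 56 (1997).

\bibitem{Cannon} J. W. Cannon, The combinatorial structure of cocompact
discrete hyperbolic groups, {\em Geom. Dedicata} 16 (1984).

\bibitem{CM} P.-E. Caprace and N. Monod, Fixed points and amenability in
non-positive curvature, {\em Math. Ann.} 356 (2013).

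\bibitem{CET} S. Cleary, M. Elder and J. Taback, Cone types and geodesic
languages for lamplighter groups and Thompson's group $F$, {\em J. Algebra}
303 (2006).

\bibitem{CT} Y. Cornulier and R. Tessera, Geometric presentations of Lie
groups and their Dehn functions, {\em Publ. Math. IH\'ES} 125 (2017).

\bibitem{Drutu} C. Dru\c{t}u, Filling in solvable groups and in lattices in
semisimple groups, {\em Topology} 43 (2004).

\bibitem{Elder02} M. Elder, Finiteness and the falsification by fellow
traveler property, {\em Geom. Dedicata} 95 (2002).

\bibitem{Elder05} M. Elder, Regular geodesic languages and the falsification
by fellow traveler property, {\em Algebr. Geom. Topol.} 5 (2005).

\bibitem{Epstein} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy,
M. S. Paterson and W. P. Thurston, {\em Word Processing in Groups}, Jones
and Bartlett, 1992.

\bibitem{Garside} F. A. Garside, The braid group and other groups, {\em
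Quart. J. Math. Oxford} 20 (1969).

\bibitem{Harkins} A. Harkins, {\em Combing lattices of soluble Lie groups},
Ph.D. thesis, University of Newcastle upon Tyne, 2001.

\bibitem{Kropholler} P. H. Kropholler, On groups of type $(FP)_\infty$, {\em
J. Pure Appl. Algebra} 90 (1993).

\bibitem{KMN} P. H. Kropholler, C. Mart\'{\i}nez-P\'erez and B. E. A.
Nucinkis, Cohomological finiteness conditions for elementary amenable
groups, {\em J. Reine Angew. Math.} 637 (2009).

\bibitem{Lang} U. Lang, Injective hulls of certain discrete metric spaces
and groups, {\em J. Topol. Anal.} 5 (2013).

\bibitem{Malcev} A. I. Mal'cev, On some classes of infinite soluble groups,
{\em Mat. Sbornik} 28 (1951).

\bibitem{NS} W. D. Neumann and M. Shapiro, Automatic structures, rational
growth, and geometrically finite hyperbolic groups, {\em Invent. Math.} 120
(1995).

\bibitem{Parikh} R. J. Parikh, On context-free languages, {\em J. Assoc.
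Comput. Mach.} 13 (1966).

\bibitem{ST} M. Stein and J. Taback, Metric properties of Diestel--Leader
groups, {\em Michigan Math. J.} 62 (2013).

\bibitem{Tits} J. Tits, Free subgroups in linear groups, {\em J. Algebra} 20
(1972).

\bibitem{Warshall} A. D. Warshall, Deep pockets in lattices and other
groups, {\em Trans. Amer. Math. Soc.} 362 (2010).

\end{thebibliography}

\end{document}
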